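\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

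\numberwithin{equation}{section}

\begin{document}

\title[Betti numbers in the minimal model program]{Betti numbers in the higher dimensional minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Betti numbers of a smooth projective variety of dimension $n\ge 4$ do not bound those of the varieties in its minimal model program in any degree from $4$ to $2n-4$, that this also happens for minimal models when $n\ge 5$, and that sharp linear bounds hold in degrees at most $2$ and at least $2n-3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: introduction}

Varieties are complex unless stated otherwise, and cohomology has rational coefficients when none are shown.

The minimal model program (MMP) replaces a smooth variety by singular ones. To use it in topological problems, one has to know how much topology it can create.

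\begin{question}\label{que: main}
Let $X$ be a smooth projective variety of dimension $n$, and let $X\dashrightarrow Y$ be a finite sequence of steps of a $K_X$-MMP. Is the Betti number $b_i(Y)$ bounded in terms of $n$ and the Betti numbers of $X$?
\end{question}

For surfaces the Betti numbers never increase. For threefolds, the problem arose in the work of Cascini and Tasin on Chern numbers, \cite{CT18}, where the degrees $i\neq 3$ are controlled. The number $b_3$ can increase, and H.-K.~Chen proved that it remains bounded in terms of $b_3(X)$ and the Picard number of $X$, \cite{Chen19}. So the answer is affirmative when $n\le 3$.

We show that it is negative in every higher dimension.

\begin{theorem}\label{thm: mfs}
Let $n\ge 4$. There are smooth projective $n$-folds $X_m$ $(m\ge1)$, all with the same Hodge numbers, and $K_{X_m}$-negative extremal divisorial contractions $X_m\to Y_m$ such that $Y_m$ is a Mori fiber space and
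\[
\lim_{m\to\infty}b_i(Y_m)=\infty\quad\text{for all } 4\le i\le 2n-4 .
\]
When $n=4$, the $X_m$ are rational and have the Hodge numbers of $(\Pp^1)^4$.
\end{theorem}

In general, a better choice of extremal rays does not restore boundedness.

\begin{theorem}\label{thm: minimal}
Let $n\ge 5$. There are smooth projective $n$-folds $X_m$ $(m\ge 1)$ of Kodaira dimension $n-1$, all with the same Hodge numbers, such that $X_m$ has a unique minimal model $Y_m$ and
\[
\lim_{m\to\infty}b_i(Y_m)=\infty\quad\text{for all } 4\le i\le 2n-4 .
\]
\end{theorem}

One may also allow the bound to depend on the diffeomorphism type of $X$, or on its deformation class. This is still not enough.

\begin{theorem}\label{thm: deformation}
Let $n\ge 5$. There are smooth projective rational $n$-folds $X_m$ $(m\ge1)$, all deformation equivalent and hence diffeomorphic, and $K_{X_m}$-negative extremal divisorial contractions $X_m\to Y_m$ such that $Y_m$ is a Mori fiber space and
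\[
\lim_{m\to\infty}b_i(Y_m)=\infty\quad\text{for all } 5\le i\le 2n-4 .
\]
\end{theorem}

On the other hand, Chen's theorem does extend to all dimensions if one reads it as a statement about the degree $2n-3$. We obtain it with a linear bound, which is attained in every dimension (see Example \ref{ex: sharp}).

\begin{theorem}\label{thm: bounds}
Let $X$ be a smooth projective variety of dimension $n\ge 3$, and let $X\dashrightarrow Y$ be a finite sequence of $K$-negative extremal divisorial contractions and flips. Put $e=\rho(X)-\rho(Y)$. Then
\begin{enumerate}
\item $b_i(Y)\le b_i(X)$ for $i\le 2$ and for $i\ge 2n-2$,
\item $b_{2n-3}(Y)\le b_3(X)+e$, and
\item $b_3(Y)\le b_3(X)+e$ if $Y$ is a local complete intersection.
\end{enumerate}
\end{theorem}

The varieties $Y_m$ above are local complete intersections, so for such models the answer is complete.

\begin{corollary}\label{cor: lci}
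Fix $n\ge 3$ and $0\le i\le 2n$. Restricted to those $Y$ which are local complete intersections, Question \ref{que: main} has an affirmative answer if and only if $i\le 3$ or $i\ge 2n-3$.
\end{corollary}

Here is the idea behind Theorem \ref{thm: mfs}. Mori's list of threefold contractions, \cite{Mori82}, contains the contraction of a smooth quadric surface and that of a quadric cone. Their targets fit into the family
\[
x_1^2+x_2^2+x_3^2+hw^2+w^3=0
\]
with parameter $h$. Blowing up the origin gives a \emph{smooth} family, although the exceptional quadric degenerates at $h=0$. We compactify this family and let $h$ be a section of a line bundle on a base $B$. The Hodge numbers of the blow-up do not depend on $h$ or on the line bundle. However, the exceptional divisor carries the cohomology of the double cover of $B$ given by $\sqrt h$, and the contraction transfers this cohomology to the target. For Theorem \ref{thm: bounds}, we use intersection cohomology to reduce to the links of the singularities in codimension three. Their contribution is bounded by the number of divisors of discrepancy one.

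\begin{remark}\label{rmk: open}
We do not decide whether $b_3(Y)$ is bounded when $n\ge4$ and $Y$ is not a local complete intersection. We also do not decide whether there are examples as in Theorem \ref{thm: minimal} of dimension four, or of general type.
\end{remark}

\begin{remark}
Counting divisors of small discrepancy goes back to Shokurov's difficulty, \cite{Sho85}. The relation between local class groups and the third cohomology of a singular threefold is classical, see \cite{NS95}. The quotient in Subsection \ref{subsec: elliptic} is the standard construction of an isotrivial elliptic fibration with multiple fibers. No result on the existence of minimal models or on the termination of flips is needed, apart from the existence of $\Qq$-factorializations, \cite{BCHM10}.
\end{remark}

Section \ref{sec: preliminaries} recalls the facts that we need on the topology of terminal varieties. The examples are constructed in Section \ref{sec: examples}. Section \ref{sec: codim three} treats the singularities in codimension three, and Section \ref{sec: proof} deduces the theorems.

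\section{Preliminaries}\label{sec: preliminaries}

\subsection{Steps of the MMP}

Our terminology is that of \cite{KM98}. In particular, $a(F,Y)$ is the discrepancy of a prime divisor $F$ over $Y$, and a minimal model is a projective $\Qq$-factorial terminal variety with nef canonical divisor. Terminal singularities are rational, and a terminal variety is smooth in codimension two (\cite[Theorem 5.22, Corollary 5.18]{KM98}).

\begin{lemma}\label{lem: difficulty}
Let $X\dashrightarrow Y$ and $e$ be as in Theorem \ref{thm: bounds}.
\begin{enumerate}
\item There is an open set $U\subset Y_{\reg}$, isomorphic to an open subset of $X$, whose complement in $Y$ has codimension at least two.
\item At most $e$ prime divisors $F$ over $Y$ have center in $\Sing Y$ and satisfy $a(F,Y)\le 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the open set over which every step is an isomorphism. No step extracts a divisor, which gives (1). If $F$ is as in (2), then its center is disjoint from $U$. So at some step the center lies in the exceptional locus, and $a(F,X)<a(F,Y)\le 1$ by \cite[Lemma 3.38]{KM98}. As $X$ is smooth, $F$ is a divisor on $X$. Hence it is one of the $e$ divisors contracted by $X\dashrightarrow Y$.
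\end{proof}

\subsection{Intersection cohomology}\label{subsec: IH}

Let $Y$ be a projective terminal variety of dimension $n\ge3$. Choose an algebraic Whitney stratification with connected strata and with open stratum $Y_{\reg}$. Let $Z_1,\dots,Z_s$ be the strata of codimension three, and let $T$ be the union of the strata of larger codimension. Put $Y^\circ=Y\setminus T$, let $j\colon Y_{\reg}\to Y^\circ$ be the inclusion, and set
\[
\Hh^k=R^kj_*\Qq\qquad(k\ge 1).
\]
This sheaf is supported on the $Z_\alpha$. Its restriction to $Z_\alpha$ is a local system whose stalk is the cohomology of the link of $Z_\alpha$. The link is a closed connected $5$-manifold with a canonical orientation, so $\Hh^3|_{Z_\alpha}$ is dual to $\Hh^2|_{Z_\alpha}$.

We normalize the intersection complex $\IC$ so that it restricts to $\Qq$ on $Y_{\reg}$. By Deligne's construction and the cosupport condition, \cite{GM83}, we have $\IC|_{Y^\circ}=\tau_{\le2}Rj_*\Qq$ and $H^k_T(Y,\IC)=0$ for $k\le 4$. Thus
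\begin{equation}\label{eq: IH}
\IH^k(Y)\cong H^k(Y^\circ,\tau_{\le 2}Rj_*\Qq)\qquad(k\le 3).
\end{equation}
Consequently $\IH^k(Y)\cong H^k(Y_{\reg})$ for $k\le 2$, and there is an exact sequence
\begin{equation}\label{eq: H3}
0\to \IH^3(Y)\to H^3(Y_{\reg})\to H^0(Y^\circ,\Hh^3).
\end{equation}

If $\pi\colon\tilde Y\to Y$ is a projective resolution which is an isomorphism over $Y_{\reg}$, then $\IC$ is a direct summand of $R\pi_*\Qq$ by the decomposition theorem, \cite{BBD82}. The restriction map therefore factors as
\begin{equation}\label{eq: factor}
H^k(Y)\to \IH^k(Y)\to H^k(\tilde Y)\to H^k(Y_{\reg}),
\end{equation}
where the first two maps compose to $\pi^*$.

\subsection{Local class groups}

\begin{lemma}\label{lem: flenner}
Let $R$ be the henselization of a terminal threefold at a closed point, let $V$ be its punctured spectrum, and let $\ell$ be a prime. Then $\Cl(R)$ is finitely generated, $H^1_{\text{\rm\'et}}(V,\Qq_\ell)=0$, and
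\[
c_1\colon \Cl(R)\otimes\Qq_\ell\to H^2_{\text{\rm\'et}}(V,\Qq_\ell(1))
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The singularity is isolated and rational. If $L$ is its link, then $H^1(L)=0$, and $c_1$ identifies the analytic local class group with $H^2(L,\Zz)$, \cite[\S 6]{Fle81}. A module over the completion which is locally free on the punctured spectrum descends to $R$, \cite[Th\'eor\`eme 3]{Elk73}. So the henselian, analytic and complete local rings have the same class group. The lemma follows by comparing \'etale and singular cohomology.
\end{proof}

\section{Contractions with large cohomology}\label{sec: examples}

\subsection{A family of quadric bundles}

Projective bundles parametrize lines. Thus $\Pp(L_0\oplus\dots\oplus L_r)$ has homogeneous coordinates which are sections of $\Oo(1)\otimes L_i$. We omit pullbacks from the notation.

\begin{definition}\label{def: construction}
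Let $B$ be a smooth variety, $M$ a line bundle on $B$, and $h\in H^0(B,M^{2})$. Let $S=\Pp_B(\Oo\oplus M^2)$, with coordinates $z,w$, and put
\[
N=\Oo_S(2)\otimes M^3,\qquad \delta=zw^2(w+hz)\in H^0(S,N^2).
\]
Let $P=\Pp_S(N^{\oplus3}\oplus\Oo)$, with coordinates $x_1,x_2,x_3,v$. We define
\[
Y(B,M,h)=\{x_1^2+x_2^2+x_3^2+\delta v^2=0\}\subset P.
\]
It contains the section $\Sigma=\{x_1=x_2=x_3=w=0\}\cong B$. We denote by
\[
g\colon X(B,M,h)\to Y(B,M,h)
\]
the blow-up of $\Sigma$, and by $E$ its exceptional divisor.
\end{definition}

When the data are fixed, we write $X$ and $Y$. Their dimension is $\dim B+3$.

\begin{lemma}\label{lem: smooth}
The morphism $X\to B$ is smooth and projective, and its formation commutes with base change. The fiber of $E\to B$ over $b$ is a smooth quadric surface if $h(b)\neq0$, and a quadric cone of rank three if $h(b)=0$.
\end{lemma}

\begin{proof}
We may assume that $M$ is trivial. At a singular point of a fiber of $Y\to B$, all the $x_i$ vanish and the binary form $\delta$ has a multiple root. The only multiple root is $w=0$. Hence $Y\to B$ is smooth outside $\Sigma$. In the chart $z=v=1$, which contains $\Sigma$, the equation of $Y$ is
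\begin{equation}\label{eq: local}
x_1^2+x_2^2+x_3^2+hw^2+w^3=0 .
\end{equation}
It has multiplicity two along $\Sigma$ in every fiber. So the blow-up commutes with base change, and
\begin{equation}\label{eq: E}
E=\{x_1^2+x_2^2+x_3^2+hw^2=0\}\subset B\times\Pp^3 .
\end{equation}
At the points of $E$ with $w=0$, the Cartier divisor $E$ is smooth over $B$, and hence so is $X$. The remaining points of $E$ lie in the chart $x_i=wy_i$. There $X$ is given by
\[
y_1^2+y_2^2+y_3^2+h+w=0,
\]
which is smooth over $B$.
\end{proof}

From now on, $B$ is projective.

\begin{proposition}\label{prop: mmp}
The variety $Y$ is locally factorial and terminal, $g$ is a $K_X$-negative extremal divisorial contraction, and $Y\to S$ is a Mori fiber space. Moreover, $X$ is birational to $B\times\Pp^3$.
\end{proposition}

\begin{proof}
The hypersurface $Y$ is smooth in codimension two, hence normal. The fibers of $Y\to S$ are quadric surfaces of rank at least three, so this morphism is flat with integral fibers. Thus every vertical prime divisor is pulled back from $S$. The discriminant $\delta$ has a simple zero along $z=0$, so it is not a square. The Picard group of the generic fiber is therefore generated by the hyperplane class. It follows that
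\[
\Cl(Y)=\Pic(S)\oplus\Zz\,\Oo_P(1)|_Y .
\]
Hence $Y$ is locally factorial and $\rho(Y/S)=1$. By adjunction, $-K_Y$ is ample over $S$.

Since $Y$ is locally factorial and $E$ is irreducible, $\rho(X/Y)=1$. The center $\Sigma$ has codimension four in $P$, and $Y$ has multiplicity two along it. Therefore $K_X=g^*K_Y+E$. This shows that $Y$ is terminal and that $-K_X$ is $g$-ample.

Finally, \eqref{eq: local} becomes linear in $a$ after the substitution $x_1^2+x_2^2=ab$, which proves the last assertion.
\end{proof}

\subsection{Cohomology}

\begin{proposition}\label{prop: hodge}
The variety $X(B,M,h)$ has the same Hodge numbers as $B\times(\Pp^1)^3$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem: smooth} to $(B\times\Aa^1,M,th)$, where $t$ is the coordinate on $\Aa^1$. We see that $X(B,M,h)$ and $X(B,M,0)$ are fibers of a smooth projective family over $\Aa^1$. So we may assume that $h=0$. Then $X\to B$ is Zariski locally trivial, since it is a product wherever $M$ is trivial. Let $X_0\to Y_0$ be the fiber of $g$ over a point of $B$. The Hodge--Deligne polynomial is multiplicative in Zariski locally trivial fibrations. Hence it suffices to show that the polynomial of $X_0$ is $(1+q)^3$, where $q$ is that of $\Aa^1$.

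The threefold $Y_0$ has equation $x_1^2+x_2^2+x_3^2+zw^3v^2=0$. We cut it into three pieces.
\begin{itemize}
\item The locus $v=0$ is the product of a conic and $\Pp^1$. It contributes $(1+q)^2$.
\item The locus $v\ne0$, $z=0$ is the affine cone over a conic. It contributes $q^2$.
\item The locus $vz\neq0$ is isomorphic to $\{ab+x_3^2+w^3=0\}\subset\Aa^4$. Separating $a\ne0$ from $a=0$, we find that it contributes $(q-1)q^2+q^2=q^3$.
\end{itemize}
The blow-up replaces a point by a projective quadric cone, which adds $q+q^2$. The sum is $(1+q)^3$.
\end{proof}

Suppose that $h\neq 0$, and put $B^\circ=\{h\ne0\}$. The square roots of $h$ in $M$ form an \'etale double cover of $B^\circ$. Let $\Ll$ be the corresponding rank one local system of $\Qq$-vector spaces.

\begin{proposition}\label{prop: lower bound}
For every $i$,
\[
b_i(Y)\ \ge\ \dim H^{i-3}_c(B^\circ,\Ll)-b_{i-1}(X)-b_{i-1}(B).
\]
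\end{proposition}

\begin{proof}
As $g$ is proper and is an isomorphism over $Y\setminus\Sigma$, there is an exact sequence
\begin{equation}\label{eq: MV}
H^{i-1}(X)\oplus H^{i-1}(\Sigma)\to H^{i-1}(E)\to H^i(Y).
\end{equation}
It remains to show that $H_c^{i-3}(B^\circ,\Ll)$ is a direct summand of $H^{i-1}(E)$.

Let $p\colon E\to B$ be the projection. The involution $x_1\mapsto-x_1$ acts on $E$ over $B$, and splits $Rp_*\Qq$ into an invariant and an anti-invariant part. It acts trivially on the cohomology of a quadric cone, which is spanned by the powers of the hyperplane class. On a smooth fiber it exchanges the two rulings, and by \eqref{eq: E} these correspond to the two square roots of $h$. By proper base change, the anti-invariant part of $Rp_*\Qq$ is the extension by zero of $\Ll[-2]$. Thus the anti-invariant part of $H^{i-1}(E)$ is $H_c^{i-3}(B^\circ,\Ll)$.
\end{proof}

\subsection{Passing to minimal models}\label{subsec: elliptic}

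At the cost of one dimension, the canonical divisor can be made nef while the cohomology changes only by a fixed factor.

\begin{proposition}\label{prop: elliptic}
Let $g\colon X\to Y$ be any $K_X$-negative extremal divisorial contraction of a smooth projective variety, and let $C$ be an elliptic curve. Then there is a smooth projective variety $X'$ of dimension $\dim X+1$, with a $K_{X'}$-negative extremal divisorial contraction $g'\colon X'\to Y'$, such that
\begin{enumerate}
\item $X'$ has the Hodge numbers of $X\times C$,
\item $Y'$ has the Betti numbers of $Y\times C$, and
\item $Y'$ is the unique minimal model of $X'$, and $\kappa(X')=\dim X$.
\end{enumerate}
If $Y$ is a local complete intersection, then so is $Y'$.
\end{proposition}

\begin{proof}
Step 1. Choose a very ample divisor $H$ on $Y$ such that $K_Y+H$ is ample, and a general $D\in|2H|$. By Bertini's theorem, $g^*D$ is smooth. Let $\hat Y\to Y$ be the double cover defined by $D$, and put $\hat X=X\times_Y\hat Y$. Then $\hat X$ is smooth and connected. By flat base change, the direct image of $\Oo_{\hat X}$ on $\hat Y$ is $\Oo_{\hat Y}$, so $\hat Y$ is a normal variety.

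Let $\iota$ denote the covering involutions, and let $\tau$ be the translation of $C$ by a point of order two. Define
\[
X'=(\hat X\times C)/\langle(\iota,\tau)\rangle,\qquad Y'=(\hat Y\times C)/\langle(\iota,\tau)\rangle .
\]
Both actions are free. Thus $X'$ is smooth, $Y'$ is normal, and $g$ induces a birational morphism $g'$ between these projective varieties. If $Y$ is a local complete intersection, then so are $\hat Y$ and $Y'$.

Step 2. Put $C'=C/\langle\tau\rangle$. Since $\tau$ acts trivially on $H^*(C)$, the finite morphisms
\[
X'\to X\times C',\qquad Y'\to Y\times C'
\]
induce isomorphisms on rational cohomology. This proves (1) and (2).

A curve in $X'$ is contracted by $g'$ exactly when its image in $X\times C'$ is $\Gamma\times\{c\}$, with $\Gamma$ contracted by $g$. The homology classes of these images are all proportional. By the isomorphism just obtained, so are the classes of the curves contracted by $g'$. Hence $\rho(X'/Y')=1$, and the exceptional locus of $g'$ is a divisor. By the ramification formula, $K_{X'}$ is $\Qq$-linearly equivalent to the pullback of $K_X+g^*H$, which is negative on these curves. So $g'$ is a $K_{X'}$-negative extremal divisorial contraction. In particular, $Y'$ is $\Qq$-factorial and terminal.

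Step 3. Let $f\colon Y'\to Y$ be the projection. We have $K_{Y'}\sim_\Qq f^*(K_Y+H)$. Thus $Y'$ is a minimal model, and $\kappa(X')=\dim Y$. Any other minimal model is obtained from $Y'$ by flops, \cite{Kaw08}. A flopping contraction contracts a $K_{Y'}$-trivial rational curve, \cite{Kaw91}. But a $K_{Y'}$-trivial curve lies in a fiber of $f$, and every reduced fiber is isomorphic to $C$ or $C'$. So $Y'$ has no flops, which proves (3).
\end{proof}

\section{Singularities in codimension three}\label{sec: codim three}

We keep the notation of Subsection \ref{subsec: IH}. The next proposition counts only the monodromy invariant classes of a link. This matters because one divisor over $Y$ may split into many divisors over a transversal slice.

\begin{proposition}\label{prop: links}
Let $Y$ be a projective terminal variety, and let $Z$ be one of the strata $Z_\alpha$. Then $\Hh^1|_Z=0$, and $H^0(Z,\Hh^2)$ and $H^0(Z,\Hh^3)$ have the same dimension $r$. Moreover, there are at least $r$ prime divisors $F$ over $Y$ with center $\overline Z$ and $a(F,Y)=1$.
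\end{proposition}

\begin{proof}
Step 1. We first express the invariant classes by divisors. Let $\eta$ be the generic point of $Z$, and let $G$ be the absolute Galois group of $\Cc(Z)$. Let $R^h\subset R^{sh}$ be the henselization and the strict henselization of $\Oo_{Y,\eta}$.

Lift a transcendence basis of $\Cc(Z)$ to elements $t_1,\dots,t_{n-3}\in\Oo_{Y,\eta}$. Then $\Oo_{Y,\eta}$ is the local ring of a closed point on a terminal threefold over $\Cc(t_1,\dots,t_{n-3})$. Consequently, $R^{sh}$ is the henselization of a terminal threefold over the algebraic closure of this field. That closure is isomorphic to $\Cc$, so Lemma \ref{lem: flenner} applies to $R^{sh}$.

By the comparison theorem, the $k$-th $\ell$-adic cohomology group of the punctured spectrum of $R^{sh}$ is the geometric generic stalk of $\Hh^k|_Z\otimes\Qq_\ell$. Here $G$ acts through its surjection onto the profinite completion of $\pi_1(Z)$, and it acts trivially on $\Qq_\ell(1)$. Thus $\Hh^1|_Z=0$, and the stalk of $\Hh^2|_Z\otimes\Qq_\ell$ is $\Cl(R^{sh})\otimes\Qq_\ell$ as a $G$-module.

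The group $\Cl(R^{sh})$ is finitely generated, and each of its elements is defined over a finite \'etale extension of $R^h$. So $G$ acts on it through a finite quotient. Hence $\Hh^2|_Z$ has finite monodromy. Since $\Hh^3|_Z$ is its dual,
\[
\dim H^0(Z,\Hh^3)=\dim H^0(Z,\Hh^2)=\dim\big(\Cl(R^{sh})\otimes\Qq\big)^G=r .
\]
The sum of the conjugates of a divisor on $\Spec R^{sh}$ descends to $\Spec R^h$. We obtain $r$ divisors whose classes in $\Cl(R^h)\otimes\Qq$ are linearly independent. They come from Weil divisors $D_1,\dots,D_r$ on an affine \'etale neighborhood
\[
(Y_1,\eta_1)\to(Y,\eta)
\]
with trivial residue field extension. No nontrivial rational combination of the $D_i$ is $\Qq$-Cartier at $\eta_1$. After shrinking $Y_1$, we may assume that it is smooth outside the closure of $\eta_1$.

Step 2. Let $f\colon Y_2\to Y_1$ be a small projective $\Qq$-factorialization, which exists by \cite[Corollary 1.4.3]{BCHM10}. Then $K_{Y_2}=f^*K_{Y_1}$, the variety $Y_2$ is terminal, and $f$ is an isomorphism over the smooth locus. As $f$ is small and $\eta_1$ has codimension three, the fiber $f^{-1}(\eta_1)$ has dimension at most one over $\Cc(Z)$. Let $C_1,\dots,C_k$ be its irreducible components of dimension one.

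We claim that $k\ge r$. Otherwise, there is a nontrivial combination $D$ of the $D_i$ whose birational transform $D'$ has degree zero on each $C_j$. The geometric components of $C_j$ are conjugate, so $D'$ has degree zero on each of them. After shrinking $Y_1$ around $\eta_1$, it follows that $D'$ is numerically trivial over $Y_1$. The divisor $D'-K_{Y_2}$ is $f$-nef and $f$-big, because $f$ is birational and crepant. By the relative base point free theorem, \cite[Theorem 3.24]{KM98}, a multiple of $D'$ is the pullback of a Cartier divisor. Then $D$ is $\Qq$-Cartier at $\eta_1$, contrary to Step 1.

Step 3. The generic point of $C_j$ has codimension two in $Y_2$, so $Y_2$ is smooth there. Blowing it up gives a divisor $F_j$ with $a(F_j,Y_1)=a(F_j,Y_2)=1$, centered at $\eta_1$. The $F_j$ are distinct, since their centers on $Y_2$ are distinct.

Choose a resolution $\tilde Y\to Y$ on which the divisors over $Y$ induced by the $F_j$ all appear. Then the $F_j$ are divisors on $\tilde Y\times_YY_1$. The projection to $\tilde Y$ is \'etale, so it preserves discrepancies. It maps the fiber over $\eta_1$ isomorphically onto the fiber over $\eta$, because the residue fields agree. Hence the $F_j$ give $k\ge r$ distinct divisors over $Y$ with the required properties.
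\end{proof}

\section{Proofs of the main results}\label{sec: proof}

Let $\phi_m$ be a binary form of degree $2m$ with distinct roots, and let $C_m^\circ\subset\Pp^1$ be the complement of its roots. Let $\Ll_m$ be the rank one local system on $C_m^\circ$ with monodromy $-1$ around each root. It is nontrivial, so its cohomology with compact supports vanishes in degrees $0$ and $2$. Computing the Euler characteristic gives
\begin{equation}\label{eq: curve}
\dim H^1_c(C_m^\circ,\Ll_m)=2m-2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: mfs}]
Fix an abelian variety $A$ of dimension $n-4$, which is a point if $n=4$. Take $B=\Pp^1\times A$, and let $M$ and $h$ be the pullbacks of $\Oo_{\Pp^1}(m)$ and $\phi_m$. Let $X_m\to Y_m$ be given by Definition \ref{def: construction}. Propositions \ref{prop: mmp} and \ref{prop: hodge} give all the assertions except the growth of the Betti numbers.

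By \eqref{eq: curve} and the K\"unneth formula,
\[
\dim H_c^{i-3}(B^\circ,\Ll)=(2m-2)\,b_{i-4}(A)\ge 2m-2\qquad(4\le i\le 2n-4).
\]
The other two terms in Proposition \ref{prop: lower bound} do not depend on $m$. Thus $b_i(Y_m)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: minimal}]
Apply Proposition \ref{prop: elliptic} to the contractions $X\to Y$ of Theorem \ref{thm: mfs} in dimension $n-1$. We have
\[
b_i(Y')=b_i(Y)+2b_{i-1}(Y)+b_{i-2}(Y).
\]
If $4\le i\le 2n-4$, then one of $i$, $i-1$, $i-2$ lies between $4$ and $2n-6$. So the right hand side tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: deformation}]
Let $W_m=\Pp(\Oo_{\Pp^1}(m)\oplus\Oo_{\Pp^1}(-m))$, with tautological class $\zeta$ and fiber class $f$. It has disjoint sections $\sigma_-\sim\zeta-mf$ and $\sigma_+\sim\zeta+mf$. Let $f_1,\dots,f_{2m}$ be the fibers over the roots of $\phi_m$. Then
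\[
4\sigma_-+2\sigma_++f_1+\dots+f_{2m}\sim 6\zeta .
\]
Put $B_m=W_m\times\Pp^{n-5}$. Let $M_m$ be the pullback of $\Oo(3\zeta)$, and let $h_m\in H^0(B_m,M_m^2)$ define the pullback of the above divisor. Let $X_m\to Y_m$ be the contraction attached to $(B_m,M_m,h_m)$. By Proposition \ref{prop: mmp}, it has the required type and $X_m$ is rational.

Scaling $h_m$ deforms $X_m$ to $X(B_m,M_m,0)$. Next, scale the class of an extension
\[
0\to\Oo(-m)\to\Oo^{\oplus2}\to\Oo(m)\to0
\]
on $\Pp^1$. This gives a family of rank two bundles over $\Aa^1$ which contains both $\Oo(m)\oplus\Oo(-m)$ and the trivial bundle. The tautological class is defined over the whole family. By Lemma \ref{lem: smooth}, every $X_m$ is therefore deformation equivalent to
\[
X\big(\Pp^1\times\Pp^1\times\Pp^{n-5},\ \Oo(0,3,0),\ 0\big).
\]

Line bundles on $C_m^\circ$ are trivial, so
\[
B_m^\circ\cong C_m^\circ\times\Cc^*\times\Pp^{n-5}.
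\]
The section $h_m$ vanishes to even order along $\sigma_\pm$, and to order one along each $f_j$. Hence $\Ll$ is the pullback of $\Ll_m$. The cohomology with compact supports of $\Cc^*\times\Pp^{n-5}$ has dimension one in each degree from $1$ to $2n-8$. By \eqref{eq: curve},
\[
\dim H_c^{i-3}(B_m^\circ,\Ll)=2m-2\qquad(5\le i\le 2n-4).
\]
The Betti numbers of $X_m$ and $B_m$ do not depend on $m$, so Proposition \ref{prop: lower bound} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bounds}]
The variety $Y$ is projective and terminal, so Subsection \ref{subsec: IH} applies to it.

Step 1. We show that
\begin{equation}\label{eq: pure}
\dim\IH^k(Y)\le b_k(X)\qquad(k\le3).
\end{equation}
Let $U$ be as in Lemma \ref{lem: difficulty}. For $k\le 3$, the map $\IH^k(Y)\to H^k(Y_{\reg})$ is injective by \eqref{eq: IH} and \eqref{eq: H3}. So is $H^k(Y_{\reg})\to H^k(U)$, because $Y_{\reg}\setminus U$ has codimension at least two. By \eqref{eq: factor}, the image of $\IH^k(Y)$ in $H^k(U)$ lies in the image of $H^k(\tilde Y)$. For any smooth compactification of $U$, the image of its cohomology is the lowest weight part $W_kH^k(U)$, \cite[Corollaire 3.2.17]{Del71}. Both $\tilde Y$ and $X$ are such compactifications, and \eqref{eq: pure} follows.

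Step 2. Summing Proposition \ref{prop: links} over the strata $Z_\alpha$ and using Lemma \ref{lem: difficulty}(2), we get
\begin{equation}\label{eq: impure}
\dim H^0(Y^\circ,\Hh^2)=\dim H^0(Y^\circ,\Hh^3)\le e .
\end{equation}

Step 3. We prove (1) and (2). The cohomology of $\Sing Y$ vanishes above degree $2n-6$. Hence for $k\le 3$,
\[
H^{2n-k}(Y)\cong H_c^{2n-k}(Y_{\reg})\cong H^k(Y_{\reg})^\vee .
\]
For $k\le2$, this gives $b_{2n-k}(Y)=\dim\IH^k(Y)\le b_k(X)=b_{2n-k}(X)$. For $k=3$, we combine \eqref{eq: H3}, \eqref{eq: pure} and \eqref{eq: impure} to get $b_{2n-3}(Y)\le b_3(X)+e$.

Since $Y$ has rational singularities, the exponential sequence shows that $R^1\pi_*\Qq=0$. By the Leray spectral sequence, $H^k(Y)\to H^k(\tilde Y)$ is injective for $k\le2$. Then \eqref{eq: factor} and \eqref{eq: pure} give $b_k(Y)\le\dim\IH^k(Y)\le b_k(X)$ in these degrees.

Step 4. We prove (3). If $Y$ is a local complete intersection, then $\Qq_Y[n]$ is a perverse sheaf, \cite[Theorem 5.1.20]{Dim04}. As $\dim T\le n-4$, this implies that $H^k_T(Y,\Qq)=0$ for $k\le3$. So $H^3(Y)$ injects into $H^3(Y^\circ)$. We have $j_*\Qq=\Qq$ by normality, and $\Hh^1=0$ by Proposition \ref{prop: links}. Thus there is a distinguished triangle
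\[
\Qq_{Y^\circ}\to\tau_{\le2}Rj_*\Qq\to\Hh^2[-2]\xrightarrow{+1}.
\]
Together with \eqref{eq: IH}, it yields an exact sequence
\[
H^0(Y^\circ,\Hh^2)\to H^3(Y^\circ)\to\IH^3(Y).
\]
Now \eqref{eq: pure} and \eqref{eq: impure} give $b_3(Y)\le b_3(X)+e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: lci}]
Since $e\le b_2(X)$, Theorem \ref{thm: bounds} gives a bound for $i\le3$ and for $i\ge2n-3$. If $4\le i\le 2n-4$, then $n\ge4$. The varieties $Y_m$ of Theorem \ref{thm: mfs} are hypersurfaces in smooth varieties, so there is no bound in degree $i$.
\end{proof}

\begin{example}\label{ex: sharp}
Equality holds in Theorem \ref{thm: bounds}(1) when $Y=X$. It can hold in (2) and (3) with $e=1$, for every $n\ge3$. Let $X_1\to Y_1$ be the threefold contraction of Definition \ref{def: construction} with $B$ a point and $h=1$. Then $E\cong\Pp^1\times\Pp^1$. By Propositions \ref{prop: mmp} and \ref{prop: hodge}, $H^2(X_1)$ is spanned by $E$ and by divisors pulled back from $Y_1$. So the map $H^2(X_1)\to H^2(E)$ has rank one, and $b_3(Y_1)\ge1$ by \eqref{eq: MV}. For $X=X_1\times\Pp^{n-3}$ and $Y=Y_1\times\Pp^{n-3}$, we have $b_3(X)=0$ and $e=1$. Hence $b_3(Y)=b_{2n-3}(Y)=1$.
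\end{example}

\end{document}
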